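# Disorder effects beyond Anderson's theorem on the BCS side of the BCS-BEC evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical temperature of a dilute three-dimensional s-wave Fermi superfluid in a short-range random potential, with a relative error that vanishes at weak coupling. Non-pair-breaking disorder raises $T_c$, by a factor that becomes exponentially large while the mean free path $\ell$ is still long. We obtain the exponent of $T_c$ through second order in $1/k_F\ell$, where it contains a nonanalytic term $(k_F\ell)^{-2}\ln k_F\ell$. We also obtain the complete first-order change of the prefactor in closed form. The relative sensitivity of $T_c$ to disorder diverges in the BCS limit, where it is usually taken to vanish.

---

In ultracold Fermi gases the attraction and a random potential can be tuned separately, and few other parameters matter. For the clean BCS limit, Gor'kov and Melik-Barkhudarov (GMB) found the critical temperature together with its prefactor [1]. With disorder the usual guide is Anderson's theorem [2]. Using a semiclassical Gaussian theory, Han and Sá de Melo [3] concluded that weak disorder leaves $T_c$ unchanged or slightly reduced in the BCS regime, suppresses it in the BEC regime, and matters least in between.

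Later work indicates that the BCS part of this picture is incomplete. Palestini and Strinati [4] evaluated t-matrix diagrams numerically at first order in disorder and found an increase of $T_c$. Caldas et al. [5] added a fermion lifetime to the GMB bubble. In solids, inhomogeneous wave functions are known to strengthen a local interaction [6,7]. Antonenko and Skvortsov [8] showed that in three dimensions the leading correction to the coupling is of order $1/k_F\ell$. To our knowledge, the term of order $(k_F\ell)^{-2}$ has only been estimated with an artificial cutoff [8,9], and no controlled disordered counterpart of the GMB formula has been published.

Here we derive such a formula, with three main results. First, we find the exponent of $T_c$ through second order in disorder, including its logarithm and its constant. This fixes $T_c$ far beyond linear response, where the enhancement is exponentially large. Second, we find the initial slope of $T_c$ through the order of the GMB correction. Third, this slope is positive, so the weak suppression predicted in Ref. [3] does not occur for short-range disorder. The derivation is a diagrammatic asymptotic expansion. Its remainders are estimated by power counting, as in the clean theory, and are not rigorous bounds.

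We start from the Hamiltonian density ($\hbar=k_B=1$)

$$
\mathcal H=\psi^\dagger_\sigma\Big[-\frac{\nabla^2}{2m}-\mu+V(\mathbf x)\Big]\psi_\sigma-g\,\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow . \tag{1}
$$

The scattering length is $a_s<0$, and the density $n_F=k_F^3/3\pi^2$ is fixed. The potential $V$ is Gaussian with isotropic spectrum $\kappa f(p)$ and $f(0)=1$. The spectrum decays at a momentum $\Lambda\gg k_F$, defined by $\int_q^\infty f\,dp/p=\ln(\Lambda/q)$ for $q\ll\Lambda$. The range of the attraction is much shorter than $1/\Lambda$. The small parameters are

$$
\lambda=\frac{2k_F|a_s|}{\pi},\qquad \varepsilon=\frac{m^2\kappa}{k_F}=\frac{\pi}{k_F\ell}=\frac{3\pi^2}{4}\eta , \tag{2}
$$

where $\eta=\kappa n_F/E_F^2$ is the disorder parameter of Ref. [3].

In the white-noise regime $\Lambda|a_s|\gg1$, the ratio of $T_c$ to its clean value $T_{c0}$ is

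$$
\boxed{\begin{aligned}
\ln\frac{T_c}{T_{c0}}={}&\frac1\lambda\Big[\varepsilon+\varepsilon^2\Big(\frac{\pi^2-4}{4\pi^2}\ln 2k_F\ell+\beta\Big)\Big]\\
&+\varepsilon\Big[\frac\pi2\ln\frac{\Lambda}{k_F}+\frac{(\pi-2)^2}{2\pi}\ln\frac{k_F|a_s|}{2}+C\Big].
\end{aligned}} \tag{3}
$$

Up to powers of logarithms, the remainder is $O(\varepsilon^3/\lambda,\ \varepsilon^2,\ \varepsilon\lambda,\ \varepsilon/\Lambda|a_s|)$. With $\mathcal G$ denoting Catalan's constant,

$$
\begin{aligned}
C&=\frac1{12}-\frac83\ln2+\frac{\pi^2}{16}-\mathcal G+\frac{7\zeta(3)-6}{2\pi}\approx-1.680,\\
\beta&=\frac I4+\frac{49\zeta(3)-12}{8\pi^2}-1\approx-0.335,\\
I&=\lim_{M\to\infty}\Big[\frac8{\pi^3}\int_0^M\frac{\arctan^3t}{t-\arctan t}\,dt-\ln M\Big]\approx0.285 .
\end{aligned} \tag{4}
$$

The value of $I$ was obtained by hand with Simpson's rule. By $T_c$ we mean the temperature at which the averaged pair propagator diverges. Critical fluctuations and rare regions displace the transition by powers of $1/k_F\xi$, where $\xi$ is the pair size, and these are exponentially small in $1/\lambda$.

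To derive Eq. (3) we set $2m=k_F=1$. The clean density of states per spin is then $N=1/4\pi^2$, and $\kappa=4\varepsilon$. After the usual vacuum subtraction, $\lambda=gN$. Let $G(E)=(-\nabla^2+V-E)^{-1}$ and $\rho_E(\mathbf x,\mathbf y)=\pi^{-1}\mathrm{Im}\,G(E+i0;\mathbf x,\mathbf y)$. We omit the subscript when $E=\mu$, and write $\rho(\mathbf x)=\rho(\mathbf x,\mathbf x)$.

For each configuration the static pair kernel is $\Pi(\mathbf x,\mathbf y)=T\sum_\omega|G(\mu+i\omega;\mathbf x,\mathbf y)|^2$. The resolvent identity gives

$$
U(\mathbf x)\equiv\int d\mathbf y\,\Pi(\mathbf x,\mathbf y)=\int dE\,\rho_E(\mathbf x)\,\frac{\tanh[(E-\mu)/2T]}{2(E-\mu)} , \tag{5}
$$

so that $U=\rho(\mathbf x)\ln(1/T)$ plus a regular part. Anderson's theorem follows if $U$ is replaced by its average.

Instead we write $\Pi=|U\rangle\langle U|/\langle1|U\rangle+Q$. The first term is the uniform diffusion mode, which carries the Cooper logarithm. The remainder $Q$ annihilates constants and grows only as the logarithm of the wavelength. The Thouless condition becomes $g\langle U^2\rangle+g^2\langle UQU\rangle+\dots=\langle U\rangle$. It has the form $\lambda_{\rm eff}\ln(\omega_0/T_c)=1$, with $\omega_0\sim E_F$ and

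$$
\lambda_{\rm eff}=g\,\langle\rho^2\rangle/\langle\rho\rangle+O(g^2). \tag{6}
$$

This is the pairing matrix element between exact eigenstates familiar from Refs. [6,7].

The prefactor of $T_c$ requires $\lambda_{\rm eff}$ at order $g^2$. Three terms contribute: the next term of the ladder, the Hartree potential, and the crossed particle-hole diagram of GMB. The second-order self-energy enters only at order $g^3$.

Projected on time-reversed pairs, the crossed diagram adds $-g^2X/\langle\rho\rangle$ to $\lambda_{\rm eff}$, where $X=\int d\mathbf y\,\langle\rho(\mathbf x,\mathbf y)^2\chi(\mathbf x,\mathbf y)\rangle$ and $\chi$ is the static particle-hole bubble. Expanding $1/\lambda_{\rm eff}$ gives

$$
\ln T_c=\ln T_{\rm lad}-\frac{X\langle\rho\rangle}{\langle\rho^2\rangle^2}+O(\lambda), \tag{7}
$$

where $T_{\rm lad}$ is the ladder result in the Hartree-screened potential. We keep the ladder to all orders, because momenta $p\sim1/|a_s|$ enhance its higher terms. At such momenta the medium is immaterial and only two-body diagrams survive, so no other class is enhanced.

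We begin with the exponent, Eq. (6), at first order in disorder. Put $E=k^2$, $s=p/2$, $\int_p=\int d^3p/(2\pi)^3$ and $Y(s)=\ln|(1+s)/(1-s)|$. The free propagator is $G_k(r)=e^{ikr}/4\pi r$, and the Fourier transform of its square is

$$
B_k(p)=\frac{\pi\Theta(s-k)+iY(s/k)}{8\pi p}. \tag{8}
$$

The linear change of $\rho_E$ is $-V\,\mathrm{Im}B_k/\pi$, and the mean change of the local propagator is $\frac\kappa2\partial_E\int_pfB_k$. After a constant shift of the energy origin,

$$
\delta\rho_E(\mathbf p)=-\frac{NY(s/k)}{4s}V(\mathbf p),\qquad
\langle\delta G\rangle=\frac{i\kappa}{8\pi k}\int_pf\Big[\frac1{p^2-4k^2}-\frac1{p^2}\Big]. \tag{9}
$$

Integrating over $E$ shows that the density stays fixed if $\delta\mu=-\kappa\int_pf\,[Y/4p-1/p^2]$. Using $dN/dE=N/2$, we obtain $\langle\rho^2\rangle/N\langle\rho\rangle=1+\varepsilon\mathcal R[f]$, with

$$
\mathcal R[f]=\frac1{\pi^2}\,\mathrm P\!\!\int_0^\infty ds\,f(2s)\Big[Y^2+\frac{2s^2}{s^2-1}-sY\Big]. \tag{10}
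$$

The first term in the bracket is the variance of $\rho$, and the other two give the change of its mean.

Most of the integrals we need follow from the function $\ln[(s+1)/(s-1)]$. It is analytic in the upper half plane and equals $Y-i\pi\Theta(1-|s|)$ on the real axis. Closing contours gives, for integrals over $0<s<\infty$,

$$
\begin{gathered}
\int Y(s)Y(s/k)=\pi^2\min(1,k),\qquad\int(sY-2)=0,\qquad\int(s^2Y^2-4)=\frac{\pi^2}3,\\
\int sY^3=3\pi^2,\qquad\int\frac{Y^2}{s^2+v^2}=\frac{2\pi}{v}\,\theta\Big(\frac\pi2-\theta\Big)\quad(v=\cot\theta).
\end{gathered} \tag{11}
$$

The substitution $s=\tanh(t/2)$, with $Y(1/s)=Y(s)$, gives $\int_0^\infty Y^3ds/s=\pi^4/4$ and $\int_1^\infty Y^2ds/s=7\zeta(3)/2$.

For white noise $\mathcal R=1$. The mean of $\rho$ is unchanged and its relative variance is $\pi/k_F\ell$, which is the known $C_0$ speckle correlation [10]. The term $\varepsilon/\lambda$ in Eq. (3) is therefore the effect identified in Ref. [8]. The preprint of that work quotes half our coefficient, whereas ours agrees with Ref. [10].

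Next we carry the exponent to second order. For Gaussian white noise the variance has the exact expansion

$$
\mathrm{Var}\,\rho=\sum_{n\ge1}\frac{\kappa^n}{n!}\int\rho_n^2\,d\mathbf z_1\cdots d\mathbf z_n,\qquad
\rho_n=\Big\langle\frac{\delta^n\rho(0)}{\delta V(\mathbf z_1)\cdots\delta V(\mathbf z_n)}\Big\rangle . \tag{12}
$$

We call the terms of this sum $N^2v_n$. Each $\rho_n$ is a sum over closed paths that start at the origin and visit the $n$ points. The paths are built from the averaged propagator $\bar G=e^{ir-r/2\ell}/4\pi r$.

For $n=1$ we need the first vertex correction as well. It gives $\rho_1=-\pi^{-1}\mathrm{Im}[\bar G^2+\kappa\,G^2*G^2]$, where $*$ denotes convolution. With $B=B_1$,

$$
\begin{aligned}
v_1&=\frac\varepsilon\pi\int_0^\infty dr\,e^{-2r/\ell}\,\frac{\sin^22r}{r^2}+\frac{2\kappa^2}{\pi^2N^2}\int_p\mathrm{Im}B\;\mathrm{Im}B^2\\
&=\varepsilon-\frac{\varepsilon^2}{\pi^2}(1+\ln2\ell)+\frac{7\zeta(3)}{2\pi^2}\varepsilon^2 .
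\end{aligned} \tag{13}
$$

Here the first integral equals $2\arctan2\ell-(2\ell)^{-1}\ln(1+4\ell^2)$, and $\mathrm{Im}B^2=Y\Theta(s-1)/32\pi p^2$.

For $n=2$ we have $\rho_2=(2/\pi)\,\mathrm{Im}[\bar G(z_1)\bar G(z_{12})\bar G(z_2)]$. Hence

$$
N^2v_2=\frac{\kappa^2}{\pi^2}\int_p\big(P^3-\mathrm{Re}B^3\big), \tag{14}
$$

where $P=\arctan(p\ell)/4\pi p$ is the transform of $|\bar G|^2$, and $\mathrm{Re}B^3=\Theta(s-1)(\pi^3-3\pi Y^2)/(8\pi p)^3$.

Every $n\ge3$ also contributes at order $\varepsilon^2$, through loops of size $\ell$. Pairing each path with itself and with its reverse gives $N^2v_n=(\kappa^n/\pi^2)\int_pP^{n+1}$. These terms form a geometric series in $\kappa P=\arctan(t)/t$, with $t=p\ell$. The $\pi^3$ term of $\mathrm{Re}B^3$ cancels the contribution of $p>2$, which leaves

$$
\sum_{n\ge2}v_n=\varepsilon^2\Big[\frac2{\pi^3}\int_0^{2\ell}\frac{\arctan^3t\;dt}{t-\arctan t}+\frac{21\zeta(3)}{8\pi^2}\Big]
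=\varepsilon^2\Big[\frac{\ln2\ell+I}{4}+\frac{21\zeta(3)}{8\pi^2}\Big]. \tag{15}
$$

The omitted terms pair different paths, oscillate along the loop, or contain further vertex corrections. Their phases are stationary only for collinear or nearly coincident scatterers, so for loops of size $r$ they are reduced by at least $1/k_Fr$. At $r\sim\ell$ this costs a factor $\varepsilon$, and at $r\sim1/k_F$ they already carry $\kappa^3$. They are therefore $O(\varepsilon^3)$ up to logarithms.

The mean of $\rho$ also changes at second order. Noncrossing diagrams only shift the energy origin. The crossing diagram adds $\kappa^2\int d^3r\,G_k^3\,\partial_EG_k$ to the local propagator, which gives

$$
\langle\rho_E\rangle/N=k+\frac{\varepsilon^2}{2\pi^2k}\ln\frac{\Lambda'}{k},\qquad\Lambda'\sim\Lambda . \tag{16}
$$

The density is then proportional to $\frac23k^3+(\varepsilon^2/\pi^2)\,k\,[1+\ln(\Lambda'/k)]$. Holding it fixed eliminates $\Lambda'$ and gives $\langle\rho\rangle=N(1-\varepsilon^2/2\pi^2)$. Combining this with Eqs. (13) and (15),

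$$
\frac{\langle\rho^2\rangle}{N\langle\rho\rangle}=1+\varepsilon+\varepsilon^2\Big[\frac{\pi^2-4}{4\pi^2}\ln2\ell+\frac I4+\frac{49\zeta(3)-12}{8\pi^2}\Big]. \tag{17}
$$

Inverting Eq. (17) in $\ln T_c\simeq-1/\lambda_{\rm eff}$ yields the first line of Eq. (3). Logarithms of similar origin occur in the density expansion of the electron mobility [11].

We now turn to the prefactor, which we need at first order in $\varepsilon$. All the integrals below have finite limits as $T\to0$. Perturbation theory in $\kappa$ fails only within $1/\ell$ of $p=0$, $p=2k_F$ or $k=k_F$. These regions, like the loops in Eq. (15), have weight $\varepsilon^2$ up to logarithms. The first-order prefactor therefore holds in both the clean ($\ell\gg\xi$) and dirty ($\ell\ll\xi$) regimes.

For the ladder, second-order perturbation theory in $V$ for the eigenvalue of $\Pi$ gives

$$
N\,\delta\ln T_{\rm lad}=\langle\delta U\rangle+\kappa\int_pf\,\frac{|\delta U(\mathbf p)/V(\mathbf p)|^2}{\Pi_0(0)-\Pi_0(p)} . \tag{18}
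$$

The second term describes the adjustment of the pair field to the disorder. After the vacuum subtraction, $\Pi_0(0)=NL$, where $L=\int_0^\infty dk\,\{k^2\tanh[(k^2-1)/2T]/(k^2-1)-1\}$ equals $1/\lambda$ at the clean ladder transition.

For $p\xi\gg1$ we transform $\Pi_0(r)=\pi^{-1}\int_0^\infty d\omega\,e^{-2vr}/(4\pi r)^2$, where $\omega=2v\sqrt{1+v^2}$, and find $\Pi_0(p)=NK(s)$. Equations (5) and (9) give $\delta U=-NV(LY+w)/4s$. The two functions are

$$
K=\int_0^\infty dv\Big[\frac{v\sqrt{1+v^2}}{s^2+v^2}-1\Big],\qquad
w=\int_0^\infty dk\Big[\frac{k\,[Y(s/k)-kY(s)]}{|k^2-1|}+Y(s)\Big]. \tag{19}
$$

At large $s$ they behave as $K\to-\pi s/2$ and $w\to\pi^2/2$, while $Y\to2/s$.

The part of $\langle\delta U\rangle$ proportional to $L$ is already contained in $\mathcal R$. For $\Lambda\gg k_F$, Eq. (9) reduces to the constant $\langle\delta G\rangle=-\kappa/16\pi^2$, whose spectral weight lies at $E\sim\Lambda^2$. There the weight in Eq. (5) is $1/2E$, so the remaining part of $\langle\delta U\rangle$ is $\langle\delta G\rangle/2=-\varepsilon N/2$.

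The second term of Eq. (18), divided by $N$, is $(\varepsilon/\pi^2)\int ds\,f$ times

$$
\frac{(LY+w)^2}{L-K}=LY^2+2Yw+Y^2K+\frac{(w+YK)^2}{L-K}. \tag{20}
$$

The term $LY^2$ completes $\mathcal R/\lambda$. The last term matters only for $s\gtrsim L$, where its numerator is $(\pi^2/2-\pi)^2$ and its denominator is $(\pi/4)(p+2/|a_s|)$.

The two middle terms fall off as $1/s$, so $f$ acts on them as a sharp cutoff at $S=\Lambda/2$. At large arguments their double integrands are $4Y(s/k)/sk$ and $-4/(s^2+v^2)$. Both are symmetric in their two variables, so the cutoff may be moved from $s$ to $k$ or $v$. Equation (11) then gives

$$
\begin{aligned}
\frac2{\pi^2}\int Yw\,ds&=2+2\int_1^S\frac{dk}{k+1}=2+2\ln\frac S2,\\
\frac1{\pi^2}\int Y^2K\,ds&=\frac2\pi\int_{\mathrm{arccot}\,S}^{\pi/2}\frac{\theta(\pi/2-\theta)}{\sin^3\theta}\,d\theta-S
=\frac{7\zeta(3)-6}{2\pi}-\mathcal G+\frac12-\frac2\pi\ln2S .
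\end{aligned} \tag{21}
$$

The last step uses $2\csc^3\theta=\csc\theta+(\csc\theta)''$ and two integrations by parts, together with $\int_0^{\pi/2}\theta\csc\theta\,d\theta=2\mathcal G$ and $\int_0^{\pi/2}\theta^2\csc\theta\,d\theta=2\pi\mathcal G-7\zeta(3)/2$. Collecting terms,

$$
\frac{\delta\ln T_{\rm lad}}{\varepsilon}=\frac{\mathcal R[f]}\lambda+\Big(2-\frac2\pi\Big)\ln\Lambda+\frac{(\pi-2)^2}{2\pi}\int_0^\infty\frac{f\,dp}{p+2/|a_s|}+C_{\rm lad}, \tag{22}
$$

with $C_{\rm lad}=2-4\ln2-\mathcal G+[7\zeta(3)-6]/2\pi$.

The Hartree potential multiplies $V(\mathbf p)$ by $1+\lambda F(s)$, where $F=\frac12+(1-s^2)Y/4s$ is the Lindhard function. This changes the spectrum in the term $\mathcal R/\lambda$ by $2\lambda F$, and so adds the constant

$$
C_H=2\mathcal R[F]=1+\frac1{2\pi^2}\int_0^\infty ds\Big[\Big(\frac1s-s\Big)Y^3+(s^2-1)Y^2-2sY\Big]=\frac{\pi^2}8-\frac56 . \tag{23}
$$

It remains to evaluate $X$. We use

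$$
\rho(\mathbf x,\mathbf y)=\frac1{2\pi i}\sum_{\sigma=\pm1}\sigma G_\sigma,\qquad \chi=\frac1{\pi i}\int_{-1}^1k\,G_k^2\,dk .
$$

Thus $X$ involves four propagators joining the same two points, with $(k_1,\dots,k_4)=(\sigma,\sigma',k,k)$. At first order each propagator is damped by $-\varepsilon r/2\pi$, and an impurity line can join any two of them. We integrate over the impurity position in prolate spheroidal coordinates, in which its distances from the two points sum to $ur$. This gives

$$
\frac X{N^3}=\frac i4\int_0^\infty\frac{dr}{r^2}\int_{-1}^1k\,dk\sum_{\sigma\sigma'}\sigma\sigma'e^{i(\sigma+\sigma'+2k)r}
\Big\{1+\frac{\varepsilon r}\pi\Big[-2+\sum_{i<j}\int_1^\infty\frac{du}uY(u)\,e^{i(k_i+k_j)(u-1)r}\Big]\Big\}. \tag{24}
$$

The clean term is the GMB value $(1+2\ln2)/3$.

In the correction, $\int dr\,e^{iqr}/r$ may be replaced by $(i\pi/2)\,\mathrm{sgn}\,q$. Its divergent constant cancels because $\sum\sigma\sigma'=0$, and its part even in $q$ cancels because the weight $k$ is odd. We then use $\int_{-1}^1k\,\mathrm{sgn}(ak+b)\,dk=\max(0,1-b^2/a^2)$ for $a>0$. The terms in the square bracket give:

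| Term | $q$ | After summing over $k,\sigma,\sigma'$ | Contribution |
|---|---|---|---|
| Damping (weight $-2$) | $2k+\sigma+\sigma'$ | $-2$ | $4$ |
| Line between the two $\rho$ | $2k+(\sigma+\sigma')u$ | $-2$ | $-\pi^2/2$ |
| Line inside $\chi$ | $2ku+\sigma+\sigma'$ | $-2/u^2$ | $-2$ |
| Four lines from $\rho$ to $\chi$ | $k(u+1)+\sigma u+\sigma'$ | $-8u/(u+1)^2$ each | $-16$ |

The last column uses $\int_1^\infty Y\,du/u=\pi^2/4$, $\int_1^\infty Y\,du/u^3=1$ and $\int_1^\infty Y\,du/(u+1)^2=1/2$. As a check, the second of these makes the damping and vertex terms cancel in $\int d\mathbf y\,\langle\chi\rangle$, as the compressibility sum rule requires.

The last column sums to $-14-\pi^2/2$, and its overall factor is $-\varepsilon/8$. Hence $\delta X=\varepsilon N^3(7/4+\pi^2/16)$. Since $\langle\rho\rangle/\langle\rho^2\rangle^2=(1-2\varepsilon)/N^3$, Eq. (7) adds the constant

$$
C_X=\frac23(1+2\ln2)-\frac74-\frac{\pi^2}{16}. \tag{25}
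$$

The sum $C_{\rm lad}+C_H+C_X$ is the constant $C$ of Eq. (4). Replacing $C_{\rm lad}$ by $C$ in Eq. (22) gives the initial slope of $\ln T_c$ for any $\Lambda\gg k_F$, with corrections of order $\lambda$ and $k_F/\Lambda$ up to logarithms. For $\Lambda|a_s|\gg1$ we have $\mathcal R\to1$, and the remaining integral becomes $\ln(\Lambda|a_s|/2)$. The coefficients of $\ln\Lambda$ then add to $\pi/2$, which completes Eq. (3). This ultraviolet logarithm is a two-body effect of the kind known from the energy of an impurity in a Fermi superfluid [12].

In the BCS regime, the first term of Eq. (3) alone determines $T_c$ only for $\varepsilon\ll\lambda^{1/2}$. The full expression does so for $\varepsilon\ll\lambda^{1/3}$, up to logarithms, where $\ln(T_c/T_{c0})$ approaches $\lambda^{-2/3}$. It also improves the relative accuracy of the slope from $\lambda$ to $\lambda^2$.

The semiclassical theory of Ref. [3] cannot produce this enhancement. It treats $V$ as a local shift of $\mu$, which describes $s\ll1$, and there the leading terms in Eq. (10) cancel. The effect comes instead from disorder components with $p\sim2k_F$. At leading order in the coupling, the relative slope is

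$$
\frac{d\ln T_c}{d\eta}\Big|_{\eta=0}\simeq+\frac{3\pi^3}{8k_F|a_s|}. \tag{26}
$$

In the BEC regime, perturbative theories give a negative slope [3,13]. If that sign is correct and the slope is continuous, it must vanish at some intermediate coupling. The minimum of the suppression found in Ref. [3] is then replaced by a change of sign, consistent with the numerical increase on the BCS side in Ref. [4]. Our expansion does not control the unitary or BEC regimes, and it does not locate this zero.

We have obtained the disordered counterpart of the GMB critical temperature for a dilute Fermi gas. Short-range disorder raises $T_c$ at weak coupling, because pairs form preferentially where the local density of states is large. The exponent is nonanalytic at second order in $1/k_F\ell$, and the first-order prefactor depends on the disorder spectrum only through $\kappa$ and $\Lambda$.

---

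[1] L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP **13**, 1018 (1961).

[2] P. W. Anderson, J. Phys. Chem. Solids **11**, 26 (1959).

[3] L. Han and C. A. R. Sá de Melo, arXiv:0904.4197; see also New J. Phys. **13**, 055012 (2011).

[4] F. Palestini and G. C. Strinati, Phys. Rev. B **88**, 174504 (2013).

[5] H. Caldas, S. Rufo, and M. A. R. Griffith, arXiv:2203.11388.

[6] M. Ma and P. A. Lee, Phys. Rev. B **32**, 5658 (1985).

[7] M. V. Feigel'man, L. B. Ioffe, V. E. Kravtsov, and E. Cuevas, Ann. Phys. **325**, 1390 (2010); I. S. Burmistrov, I. V. Gornyi, and A. D. Mirlin, Phys. Rev. Lett. **108**, 017002 (2012).

[8] D. S. Antonenko and M. A. Skvortsov, JETP Lett. **112**, 428 (2020); arXiv:2009.06763.

[9] P. W. Anderson, K. A. Muttalib, and T. V. Ramakrishnan, Phys. Rev. B **28**, 117 (1983).

[10] B. Shapiro, Phys. Rev. Lett. **83**, 4733 (1999); B. A. van Tiggelen and S. E. Skipetrov, Phys. Rev. E **73**, 045601 (2006).

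[11] K. I. Wysokinski, W. Park, D. Belitz, and T. R. Kirkpatrick, Phys. Rev. Lett. **73**, 2571 (1994).

[12] M. Pierce, X. Leyronas, and F. Chevy, Phys. Rev. Lett. **123**, 080403 (2019).

[13] A. V. Lopatin and V. M. Vinokur, Phys. Rev. Lett. **88**, 235503 (2002).
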